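# A short proof of existence and sharp boundary behaviour for singular mixed local–nonlocal problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arora and Rădulescu determined when $-\Delta u+(-\Delta)^su=fu^{-\gamma}$, with $f\asymp\operatorname{dist}(\cdot,\partial\Omega)^{-\zeta}$, has a positive solution vanishing outside a $C^{1,1}$ domain. They also found its sharp boundary behaviour and Sobolev regularity. We prove this theorem from one explicit barrier formula and one test-function lemma, without Green functions, regularity theory or fixed point theorems. The same lemmas give their results for $f\in L^r$.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded $C^{1,1}$ domain of diameter $D$. Let $0<s<1$ and $\gamma\ge0$. We study
$$\mathcal Lu:=-\Delta u+(-\Delta)^su=fu^{-\gamma},\quad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ in }\mathbb R^N\setminus\Omega. \tag{P}$$
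Put $\delta(x)=\operatorname{dist}(x,\mathbb R^N\setminus\Omega)\le D/2$ and $\ell(t)=\log(D/t)$. Let $K(y)=C(N,s)|y|^{-N-2s}$ be the kernel of $(-\Delta)^s$, and set
$$\mathcal E(u,\psi)=\int_\Omega\nabla u\cdot\nabla\psi+\frac12\iint_{\mathbb R^{2N}}(u(x)-u(y))(\psi(x)-\psi(y))K(x-y)\,dx\,dy .$$
Write $X=L^1(\Omega)\cap H^1_{\rm loc}(\Omega)$, and write $H^1_c$ for the $H^1$ functions with compact support in $\Omega$. Functions on $\Omega$ are extended by zero.

Following [AR], a *solution* is an a.e. positive $u\in X$ such that $(u-\varepsilon)^+\in H^1_0(\Omega)$ for every $\varepsilon>0$ and
$$\mathcal E(u,\psi)=\int_\Omega fu^{-\gamma}\psi\qquad\text{for all }\psi\in H^1_c. \tag{1}$$
It is *minimal* if it lies below every solution.

**Theorem A.** *Let $f\asymp\delta^{-\zeta}$ with $\zeta\ge0$.*

*(a) If $\zeta<2$, then (P) has a minimal solution $u$, and $u\asymp\omega(\delta)$ in $\Omega$, where*
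$$\omega(t)=\begin{cases}t,&\gamma+\zeta<1,\\ t\,\ell(t)^{1/(2-\zeta)},&\gamma+\zeta=1,\\ t^{(2-\zeta)/(1+\gamma)},&\gamma+\zeta>1.\end{cases}$$

*(b) For this solution and $p\in\mathbb R$,*
$$u^{(p+1)/2}\in H^1_0(\Omega)\iff p>\max\Big\{0,\frac{\gamma+\zeta-1}{2-\zeta}\Big\}.$$
*In particular, $u\in H^1_0(\Omega)$ exactly when $\gamma+2\zeta<3$. In that case (1) holds for all $\psi\in H^1_0(\Omega)$.*

*(c) If $\zeta\ge2$, then (P) has no solution.*

For $N\ge3$ and $\gamma>0$ this is due to Arora and Rădulescu [AR, Theorems 2.6–2.9], and we take it as the main theorem of that paper. Their other results, Theorems 2.1–2.5, concern $f\in L^r$ and are treated in Section 6. A few printed statements need correction; Section 7 lists them.

### Previous proofs

For the Laplacian, the subject goes back to Crandall–Rabinowitz–Tartar [CRT], Lazer–McKenna [LM], Gui–Lin [GL] and Boccardo–Orsina [BO]. Garain and Ukhlov [GU] proved existence results for mixed operators with Lebesgue data.

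The proof in [AR] rests on the sharp Green function bounds of [CKSV] and the potential estimates of [AGV]. It also uses global $C^{1,\beta}$ regularity, the strong maximum principle, the first eigenfunction and Schauder's fixed point theorem. The case $\gamma+\zeta=1$ requires a five-region estimate of a Green integral, followed by an infinite iteration.

Later proofs use barriers. They cover quasilinear operators, which we do not consider, but assume a $C^2$ or smooth boundary. Bal and Das [BD] use a Hopf lemma and fractional barrier estimates from earlier papers. Dhanya, Giacomoni and Jana [DGJ] combine barriers with De Giorgi-type local estimates. Gouasmia [G] proves existence and nonexistence using the regularity theory and Hopf lemma of [AC].

### What is new

The contribution is the proof. We use the single barrier
$$w(x)=\int_0^\eta\min\{\delta(x),\tau\}\,g(\tau)\,d\tau .$$
Near the boundary, concavity of the profile makes the nonlocal term negligible. Away from the boundary, $w$ equals its maximum, so the nonlocal term is strictly positive. For the relevant $g$ this gives $\mathcal Lw\asymp g(\delta)$ on **all** of $\Omega$, and no interior estimates are needed.

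This formula yields all three boundary regimes, the Hopf bound and nonexistence. The logarithmic case takes no extra work, and $N=2$ and $\gamma=0$ are included.

Several underlying ideas are known. Barriers built from a one-dimensional profile go back to [CRT]. The regularization $(u+1/n)^{-\gamma}$ and the power test functions are as in [BO]. The $\varepsilon$-shift in comparison arguments and the use of Hardy's inequality appear in [AR]. Other barriers for linear mixed equations are in [BDVV, BMS, AAC]. Using the jump term to spread positivity is familiar for the fractional Laplacian [RS].

### Facts used

Beyond basic Sobolev space theory, the proof of Theorem A uses two textbook facts. Neither involves $\mathcal L$.

* **Distance function** (see [DZ, Chapter 7]). There is $\eta_0\in(0,D/e)$ such that $|\nabla\delta|=1$ and $D^2\delta\in L^\infty$ on $\{0<\delta<2\eta_0\}$. The level sets of $\delta$ there have area comparable to $1$. Hence $\int_{\{0<\delta<\eta_0\}}F(\delta)\asymp\int_0^{\eta_0}F$ for $F\ge0$.
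* **Hardy's inequality.** $\|v/\delta\|_{L^2(\Omega)}\le C\|\nabla v\|_2$ for $v\in H^1_0(\Omega)$.

We also use the positive constants $k_0=\inf_{|y|\le D}K(y)$ and $k_1=\int_{|y|>D}K$.

## 2. The test-function lemma

If $\operatorname{supp}\psi\subset U\Subset U'\Subset\Omega$ and $1<q<\infty$, then
$$|\mathcal E(u,\psi)|\le C\big(\|u\|_{W^{1,q}(U')}+\|u\|_{L^1(\Omega)}\big)\|\psi\|_{W^{1,q'}}. \tag{2}$$
Indeed, near the diagonal we use Hölder's inequality and the local form of $\|v(\cdot+y)-v\|_q\le|y|\,\|\nabla v\|_q$. Away from the diagonal, $K$ is bounded and integrable. In the same way, $\mathcal E$ is bounded on $H^1_0\times H^1_0$.

We say that $\mathcal Lz\le h$ *on a set* $A$ if $\mathcal E(z,\psi)\le\int h\psi$ for all $0\le\psi\in H^1_c$ vanishing a.e. outside $A$. The relation $\ge$ is defined likewise. A *supersolution* is an a.e. positive $v\in X$ with $\mathcal Lv\ge fv^{-\gamma}$ on $\Omega$.

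Let $z\in X$, and let $T$ be nondecreasing and Lipschitz on the range of $z$, with $T(z)\in H^1_c$. The nonlocal integrand in $\mathcal E(z,T(z))$ is nonnegative, so
$$\int_\Omega T'(z)|\nabla z|^2\le\mathcal E(z,T(z)). \tag{3}$$

**Lemma 1.** *Let $z\in X$ satisfy $\{z>\varepsilon\}\Subset\Omega$, up to a null set, for every $\varepsilon>0$. Suppose that $\mathcal Lz\le h$ on $\{z>0\}$, where $h\ge0$.*

*(a) If $h=0$, then $z\le0$.*

*(b) If $z^+$ is bounded, $p>0$ and $\int h(z^+)^p<\infty$, then $(z^+)^{(p+1)/2}\in H^1_0$ and*
$$c_p\int|\nabla (z^+)^{(p+1)/2}|^2\le\int h\,(z^+)^p,\qquad c_p=\frac{4p}{(p+1)^2}.$$

*Proof.* For (a), take $T(t)=(t-\varepsilon)^+$ in (3). This gives $(z-\varepsilon)^+=0$ for every $\varepsilon>0$.

For (b), take $T(t)=\max\{t,\varepsilon\}^p-\varepsilon^p$. The functions $V_\varepsilon=\max\{z,\varepsilon\}^{(p+1)/2}-\varepsilon^{(p+1)/2}\in H^1_c$ then satisfy $c_p\int|\nabla V_\varepsilon|^2\le\int h(z^+)^p$. Let $\varepsilon\to0$ and use weak compactness in $H^1_0$. ∎

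## 3. The barrier

Let $0<\eta\le\eta_0$. Let $g$ be positive, continuous and nonincreasing on $(0,\eta]$, with $\int_0^\eta\tau g(\tau)\,d\tau<\infty$. Define
$$\Phi(t)=\Phi_\eta(t)=\int_0^\eta\min\{t,\tau\}g(\tau)\,d\tau,\qquad w=\Phi(\delta).$$
Then $w\in X$ is continuous on $\mathbb R^N$ and vanishes outside $\Omega$.

**Lemma 2.** *In $\Omega$, $\mathcal Lw$ is a locally bounded function. There is $C_0=C_0(\Omega,s)$, independent of $g$ and $\eta$, such that, almost everywhere,*
$$\big|\mathcal Lw-g(\delta)\mathbf 1_{\{\delta<\eta\}}\big|\le C_0\,\Phi(\delta)\,\delta^{-1-s}\quad\text{in }\Omega, \tag{4}$$
$$\mathcal Lw\ge k_1\Phi(\eta)\quad\text{in }\{\delta\ge\eta\}. \tag{5}$$

*Proof.* We have $\Phi(0)=0$ and $\Phi'(t)=\int_t^\eta g$ for $t\le\eta$, and $\Phi$ is constant on $[\eta,\infty)$. Thus $\Phi$ is nondecreasing and concave, $\Phi(t)/t$ is nonincreasing, and
$$t\Phi'(t)\le\Phi(t),\qquad t^2|\Phi''(t)|\le2\Phi(t).$$
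The last inequality holds because $\Phi(t)\ge\int_0^t\tau g(\tau)\,d\tau\ge t^2g(t)/2$ for $t<\eta$. By the chain rule, $w\in C^{1,1}_{\rm loc}(\Omega)$ and
$$|D^2w|\le C\,\frac{\Phi(\delta)}{\delta^2},\qquad \big|-\Delta w-g(\delta)\mathbf 1_{\{\delta<\eta\}}\big|\le C\,\frac{\Phi(\delta)}{\delta}. \tag{6}$$

Fix $x\in\Omega$. Put $d=\delta(x)$, $m=\min\{|y|,D\}$ and $Q(y)=2w(x)-w(x+y)-w(x-y)$.

* If $|y|\le d/2$, then (6) gives $|Q(y)|\le C\Phi(d)(m/d)^2$.
* If $|y|>d/2$, then $\delta\le3m$ at $x$ and at $x\pm y$. Hence $|Q(y)|\le2\Phi(3m)\le6\Phi(d)\,m/d$.

In both cases $|Q(y)|\le C\Phi(d)(m/d)^{1+s}$. Since $1+s>2s$, the integral $\int m^{1+s}K(y)\,dy$ is finite. Therefore
$$|(-\Delta)^sw(x)|=\Big|\frac12\int QK\Big|\le C\Phi(d)\,d^{-1-s}.$$
Together with (6), this proves (4). The pointwise and weak meanings of $\mathcal Lw$ agree: cut $K$ off near $0$, symmetrize, and remove the cutoff by dominated convergence.

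On $\{\delta\ge\eta\}$ the function $w$ equals its maximum $\Phi(\eta)$. There $\Delta w=0$ a.e., $Q\ge0$, and $Q(y)=2\Phi(\eta)$ for $|y|>D$. This gives (5). ∎

**Corollary 3.** *For each $g$ in the table, $\eta$ can be chosen so that $\mathcal Lw\asymp g(\delta)$ throughout $\Omega$ and $w$ has the stated size.*

| $g(t)$ | range | size of $w$ |
|---|---|---|
| $t^{-b}$ | $s<b<1$ | $w\asymp\delta$ |
| $t^{-1}\ell(t)^{-a}$ | $0\le a<1$ | $w\asymp\delta\,\ell(\delta)^{1-a}$ |
| $t^{-b}$ | $1<b<2$ | $w\asymp\delta^{2-b}$ |

*Moreover, there are $\theta\in X$ and $c>0$ with $c\delta\le\theta\le\delta$ and $\mathcal L\theta\le1$ in $\Omega$.*

*Proof.* Each $g$ is nonincreasing on $(0,\eta_0]$. For any fixed $\eta$, the last column follows from
$$\Phi_\eta(t)=\int_0^t\tau g(\tau)\,d\tau+t\int_t^\eta g(\tau)\,d\tau\qquad(t\le\eta).$$
In each row, therefore, $\Phi_{\eta_0}(t)t^{-1-s}=o(g(t))$ as $t\to0$. Since $\Phi_\eta\le\Phi_{\eta_0}$, we can fix $\eta$ so that the right side of (4) is at most $g(\delta)/2$ on $\{\delta<\eta\}$. On $\{\delta\ge\eta\}$, both $\mathcal Lw$ and $g(\delta)$ lie between positive constants, by (4) and (5).

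For the last claim, take $w_1,w_2$ from the first row with $b_1<b_2$. For large $M$ we have $Mw_1-w_2\asymp\delta$. Also $\mathcal L(Mw_1-w_2)\le CM\delta^{-b_1}-c\delta^{-b_2}$, which is bounded above. Let $\theta$ be a small multiple of $Mw_1-w_2$. ∎

## 4. Approximation from inside

Let $0\le f\in L^1_{\rm loc}(\Omega)$. Put $f_n=\min\{f,n\}$ and $\Omega_n=\{\delta>1/n\}$. Let $H_n$ be the closed subspace of $H^1_0(\Omega)$ of functions vanishing a.e. outside $\Omega_n$. The functional
$$v\mapsto\frac12\mathcal E(v,v)-\int_\Omega f_n(x)\int_0^{v(x)}(t^++1/n)^{-\gamma}\,dt\,dx$$
is continuous, strictly convex and coercive on $H_n$. Its minimizer $u_n$ satisfies
$$\mathcal E(u_n,\psi)=\int h_n\psi\quad(\psi\in H_n),\qquad h_n=f_n\,(u_n^++1/n)^{-\gamma}. \tag{7}$$

**Lemma 4.** *Suppose that $f\not\equiv0$.*

*(i) Each $u_n$ is bounded, $0\le u_n\le u_{n+1}$, and $u_n\le v$ for every supersolution $v$.*

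*(ii) There is $c>0$ with $u_n+1/n\ge c\delta$ for all large $n$. Hence $u:=\lim u_n\ge c\delta$.*

*(iii) If $(u_n^\alpha)$ is bounded in $H^1_0$ for some $\alpha\ge1$, then $u$ is the minimal solution. If in addition $u\in H^1_0$, then (1) holds for all $\psi\in H^1_0$.*

*Proof.* (i) Apply Lemma 1(a) successively to $z=-u_n$, $z=u_n-u_{n+1}$ and $z=u_n-v$. Each time $\{z>0\}\subset\Omega_n$. On this set we have, respectively, $h_n\ge0$, $h_n\le h_{n+1}$ and $h_n\le fv^{-\gamma}$.

For boundedness, test (7) with $\psi=(u_n-k)^+$, where $k>0$. Keeping only the pairs with one point outside $\Omega$ gives
$$k_1k\int\psi\le\mathcal E(u_n,\psi)\le n^{1+\gamma}\int\psi .$$
So $\psi=0$ for large $k$.

(ii) Fix $j$ with $f\not\equiv0$ on $\Omega_j$, so that $u_j\not\equiv0$. For $n\ge j$ and $0<\varepsilon\le1$, put $z=\varepsilon\theta-u_n-1/n$ on $\mathbb R^N$. Since $\theta\le\delta$, we have $z^+\in H_n$. With $z^-=\max\{-z,0\}$,
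$$(z(x)-z(y))(z^+(x)-z^+(y))\ge z^+(x)z^-(y)+z^+(y)z^-(x).$$
Constants do not affect $\mathcal E$. Using $\mathcal L\theta\le1$ and $h_n\ge0$, we obtain
$$\varepsilon\int z^+\ \ge\ \mathcal E(z,z^+)\ \ge\ k_0\int z^+\int_\Omega z^-\ \ge\ k_0\int z^+\int_\Omega(u_j-\varepsilon D).$$
For a small $\varepsilon$ independent of $n$, this forces $z^+=0$.

(iii) By monotone convergence, $u_n\to u$ in $L^1$. On $\{u_n>\varepsilon\}$ we have $|\nabla u_n|\le\varepsilon^{1-\alpha}|\nabla u_n^\alpha|$. Thus $(u_n-\varepsilon)^+$ is bounded in $H^1_0$, and $(u-\varepsilon)^+\in H^1_0$. By (ii), the same inequality bounds $u_n$ in $H^1_{\rm loc}$.

Also $h_n\le f(c\delta)^{-\gamma}$ for large $n$. So (2) and dominated convergence in (7) give (1) for bounded $\psi\in H^1_c$. For such $\psi$,
$$\int fu^{-\gamma}|\psi|=\mathcal E(u,|\psi|)\le C\|\psi\|_{H^1}.$$
The constant is uniform over $\psi$ supported in a fixed compact set, and over all $\psi$ if $u\in H^1_0$. Both extensions of (1) follow by density. Minimality follows from (i). ∎

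## 5. Proof of Theorem A

**(a)** Choose $w$ from Corollary 3 as follows.

* If $\gamma+\zeta<1$, use the first row with $\max\{s,\gamma+\zeta\}<b<1$.
* If $\gamma+\zeta=1$, use the second row with $a=\gamma/(1+\gamma)$.
* If $\gamma+\zeta>1$, use the third row with $b=2-(2-\zeta)/(1+\gamma)$.

In all cases $w\asymp\omega(\delta)$ and $\mathcal Lw\ge cfw^{-\gamma}$. In the last two cases $g(t)=t^{-\zeta}\omega(t)^{-\gamma}$, so also $\mathcal Lw\le Cfw^{-\gamma}$.

Thus $Mw$ is a supersolution for large $M$, and $u_n\le Mw$. Choose $p\ge\max\{1,\gamma\}$ so large that $fw^{p-\gamma}$ is bounded. Lemma 1(b) gives
$$c_p\int|\nabla u_n^{(p+1)/2}|^2\le\int f\,(Mw)^{p-\gamma}<\infty .$$
By Lemma 4, $u$ is the minimal solution and $c\delta\le u\le Mw$. This settles the case $\gamma+\zeta<1$.

In the other two cases, $\mathcal L(\varepsilon w)\le f(\varepsilon w)^{-\gamma}$ for small $\varepsilon$. Then $z=\varepsilon w-u$ satisfies $\mathcal Lz\le0$ on $\{z>0\}$. Since $w$ tends to $0$ at $\partial\Omega$, Lemma 1(a) applies and gives $u\ge\varepsilon w$.

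**(b)** Let $I_p=\int_\Omega u^{p+1}\delta^{-2}$. By (a), $I_p$ is finite exactly when $\int_0^{\eta_0}\omega(t)^{p+1}t^{-2}\,dt$ is finite. This happens exactly for the stated range of $p$.

If $u^{(p+1)/2}\in H^1_0$, then $I_p<\infty$ by Hardy's inequality.

Conversely, suppose $I_p<\infty$, so that $p>0$. In all three cases $t^{2-\zeta}\le C\omega(t)^{1+\gamma}$ on $(0,D/2]$. Hence $\int fu^{p-\gamma}\le CI_p$, and Lemma 1(b) with $z=u$ gives $u^{(p+1)/2}\in H^1_0$. The claim about test functions is Lemma 4(iii).

**(c)** Use Lemma 2 with the constant $g=2/\eta^2$. The resulting barrier $w_\eta$ satisfies $0\le w_\eta\le1$ and equals $1$ on $\{\delta\ge\eta\}$. By (4), and since $\zeta\ge2$,
$$\mathcal Lw_\eta\le2\delta^{-2}+C_0\delta^{-1-s}\le f/\varepsilon$$
for some $\varepsilon\in(0,1]$ independent of $\eta$.

Suppose that $u$ is a solution. On $\{\varepsilon w_\eta>u\}$ we have $u<1$, so $\mathcal Lu\ge f\ge\mathcal L(\varepsilon w_\eta)$ there. Lemma 1(a) gives $u\ge\varepsilon w_\eta$. Letting $\eta\to0$, we get $u\ge\varepsilon$ a.e. in $\Omega$. Since $\int_\Omega\delta^{-2}=\infty$, this contradicts Hardy's inequality for $(u-\varepsilon/2)^+\in H^1_0$. ∎

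## 6. Lebesgue data

Let $0\le f\in L^r(\Omega)$ with $f\not\equiv0$, $1\le r\le\infty$ and $(r,\gamma)\ne(1,0)$. Define $S_1=\gamma$. For $r>1$ define
$$S_r=\frac{r(N-2)(1+\gamma)}{N-2r}-1\quad\text{if }r<\frac N2,\qquad S_r=\infty\quad\text{if }r\ge\frac N2 .$$
Then $S_r>0$ and $S_r\ge\gamma$. For $N\ge3$, we have $S_r<1$ exactly when $\gamma<1$ and $r<(2^*/(1-\gamma))'$, where $2^*=2N/(N-2)$. This is the range of [AR, Theorem 2.1].

**Theorem B.** *The limit $u=\lim u_n$ satisfies $u\ge c\delta$ and has the following properties.*

*(a) If $S_r\ge1$, then $u$ is the minimal solution, and $u\in H^1_0$ when $\gamma\le1$. If $S_r<1$, then $u\in W^{1,q}_0$ and the identity in (1) holds for all compactly supported $\psi\in W_0^{1,q'}\cap L^{r'}$. Here $q=\frac{Nr(1+\gamma)}{N-r(1-\gamma)}$ if $N\ge3$, and $q\in(1,2)$ is arbitrary if $N=2$.*

*(b) Let $0<p<\infty$. Then $u^{(p+1)/2}\in H^1_0$ if $\gamma\le p\le S_r$, or if $\gamma-1+1/r<p<\gamma$. This membership fails for every $p\le0$. If $r<N/2$, then $u\in L^\sigma$ with $\sigma=\frac{Nr(1+\gamma)}{N-2r}$.*

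*(c) If $r=N/2>1$, then $(e^{\beta u}-1)^\tau\in H^1_0$ for all $\beta>0$ and $\tau\ge\max\{1,(1+\gamma)/2\}$. In particular, $e^{\beta u}\in L^1(\Omega)$ for all $\beta$. If $r>N/2$, then $u$ is bounded.*

*(d) Let $\tilde u$ correspond to a datum $0\le\tilde f\in L^r$. If $0<p<\infty$ and $\gamma\le p\le S_r$, then*
$$\big\|\nabla\big((u-\tilde u)^+\big)^{(p+1)/2}\big\|_2^2\le C\,\|(f-\tilde f)^+\|_r^{(p+1)/(1+\gamma)},$$
*with $C$ independent of the data. In particular, $f\le\tilde f$ implies $u\le\tilde u$.*

Part (c) removes the smallness condition on $\beta$ imposed in [AR].

*Proof.* **Parts (b) and (d).** Put $z=u_n-\tilde u_n$. On $\{z>0\}$,
$$h_n-\tilde h_n\le(f-\tilde f)^+(u_n+1/n)^{-\gamma}\le(f-\tilde f)^+z^{-\gamma}. \tag{8}$$
Let $p$ be as in (d). Put $V=(z^+)^{(p+1)/2}$ and $\mu=2(p-\gamma)/(p+1)\in[0,2)$. If $r=1$, then $\mu=0$. If $r>1$ and $N\ge3$, the condition $p\le S_r$ says that $\mu r'\le2^*$. So in all cases Lemma 1(b) and the Hölder and Sobolev inequalities give
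$$c_p\|\nabla V\|_2^2\le C\|(f-\tilde f)^+\|_r\,\|\nabla V\|_2^\mu .$$
This is (d) for the approximations.

Taking $\tilde f=0$ bounds $u_n^{(p+1)/2}$ in $H^1_0$, so $u$ is finite a.e. Letting $n\to\infty$ proves (d) and the first range in (b). If $r<N/2$, the choice $p=S_r$ bounds $u_n$ in $L^\sigma$, because $\sigma=2^*(S_r+1)/2$.

In the second range of (b) we have $0<(\gamma-p)r'<1$. Lemmas 1(b) and 4(ii) give, for large $n$,
$$c_p\int|\nabla u_n^{(p+1)/2}|^2\le\int f(u_n+1/n)^{p-\gamma}\le C\|f\|_r\|\delta^{p-\gamma}\|_{r'}<\infty .$$
For $p\le0$, the bound $u\ge c\delta$ and Hardy's inequality exclude $-1\le p\le0$. They also exclude $p<-1$: if $u^{-a}\in H^1_0$ with $a>0$, choose $\alpha>0$ with $u^\alpha\in H^1_0$; then $u^{-a}+u^\alpha\ge1$ would lie in $H^1_0$.

**Part (a).** If $S_r\ge1$, take $p=\max\{1,\gamma\}$ above and apply Lemma 4(iii).

If $S_r<1$, take $p=S_r$ and write
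$$|\nabla u_n|=\tfrac2{p+1}\,u_n^{(1-p)/2}\,|\nabla u_n^{(p+1)/2}|.$$
For $N\ge3$ we have $\frac1q=\frac{1-p}{2\sigma}+\frac12$ and $1<q<2$. For $N=2$, the sequence $u_n$ is bounded in every $L^m$ with $m<\infty$. In both cases Hölder's inequality bounds $u_n$ in $W_0^{1,q}$. Pass to the limit in (7), using (2) and $|h_n\psi|\le Cf|\psi|\in L^1$.

**Part (c).** Let $r=N/2>1$. Put $F(t)=(e^{\beta t}-1)^\tau$ and $T(t)=\int_0^t(F')^2$. Then $T(t)=O(t^{2\tau-1})$ at $0$ and $T=O(F^2)$ at infinity. Hence $T(t)\le Ct^\gamma(1+F(t)^2)$. By (3), (7) and $u_n\le u$, for every $k>0$,
$$\|\nabla F(u_n)\|_2^2\le C\int f\,(1+F(u_n)^2)\le C(1+F(k)^2)\|f\|_1+C\|f\mathbf 1_{\{u>k\}}\|_{N/2}\|\nabla F(u_n)\|_2^2 .$$
Fix $k$ so large that the last term can be absorbed, and let $n\to\infty$.

For $r>N/2$ we use Stampacchia's argument. Choose $m>2r'$ with $H^1_0\subset L^m$. For $k\ge1$, put $G=(u_n-k)^+$, $A=\{u_n>k\}$ and $y(k)=\int G$. Testing with $G$ gives
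$$\|G\|_m^2\le C\int fG\le C\|G\|_m|A|^{1/r'-1/m}.$$
Hence $y(k)\le C|A|^{1+\nu}$, where $\nu=1/r'-2/m>0$. Since $y'=-|A|$ a.e., we get $(y^{\nu/(1+\nu)})'\le-c$ while $y>0$. Also $y(1)\le C$. So $y$ vanishes beyond a level independent of $n$. ∎

## 7. Differences from the printed statements

Theorems A and B contain Theorems 2.1–2.9 of the 2021 arXiv version of [AR], subject to the following points. Only the first concerns Theorem A.

**1. Test functions when $\gamma+2\zeta=3$.** Theorem 2.7(iii) allows every $\psi\in H^1_0$ at this endpoint, which is impossible. By Theorem A, $fu^{-\gamma}\asymp\delta^{-3/2}$ there. The function $\psi=\delta^{1/2}/\ell(\delta)\in H^1_0$ then makes the right side of (1) infinite. The strict inequality, which [AR] uses in the last remark of its Section 2, is the correct condition.

**2. Nonpositive $p$.** The case $p=\gamma=0$ must be removed from Theorem 2.3(i), by Theorem B(b). We read the "only if" in Theorem 2.4 as its proof in [AR] does, namely as failure for $p\le0$.

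**3. Stability.** The exponent $r(N-2)/(N-2r)$ in Theorem 2.5 equals ours when $p=S_r$. For smaller $p$, the scaling $(u,f)\mapsto(\lambda u,\lambda^{1+\gamma}f)$ forces the exponent in B(d).

We obtain the second inequality of that theorem in the form
$$c_p\int\big|\nabla\big((u-\tilde u)^+\big)^{(p+1)/2}\big|^2\le\int_{\{u>\tilde u\}}(f-\tilde f)^+(u-\tilde u)^{p-\gamma}.$$
It follows from Lemma 1(b), the first inequality in (8), and dominated convergence with majorant $fu^{p-\gamma}$. The printed version omits $c_p$ and the positive part of $f-\tilde f$, and we do not claim it.

**4. The case $N=2$, $r=1$.** Here the boundedness and exponential regularity in Theorem 2.3 are false. For $\gamma<1$, so is the existence of a solution in $H^1_{\rm loc}$.

To see this, assume $0\in\Omega$. Take a cutoff $\chi\in C_c^\infty(\Omega\cap B_{1/2})$ with $0\le\chi\le1$ and $\chi=1$ near $0$. Fix $0<a<1/(1+\gamma)$, and for $j\ge1$ set
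$$L_j=2^j,\qquad\rho_j=e^{-L_j},\qquad v_j=L_j^{a-1}\chi\log\frac1{|x|^2+\rho_j^2}.$$
Then $0\le v_j\le2L_j^a$ and $\|v_j\|_1+\|\Delta v_j\|_1\le CL_j^{a-1}$. The formula $(-\Delta)^sv=c\int_0^\infty(v-e^{t\Delta}v)t^{-1-s}dt$ gives the same bound for $\|\mathcal Lv_j\|_1$. Hence
$$f=1+\sum_jv_j^\gamma|\mathcal Lv_j|\in L^1(\Omega).$$

By Lemma 1(a), any solution satisfies $u\ge v_j$. Thus $u\ge L_j^a$ on $B_{\rho_j}$ for large $j$, and $u$ is unbounded. The mean of a planar $H^1$ function over $B_{\rho_j}$ is $O(L_j^{1/2})$, so no function $(e^{\beta u}-1)^\tau$ with $\beta,\tau>0$ lies in $H^1_0$. If $\gamma<1$, choosing $a>1/2$ shows that there is no solution in $H^1_{\rm loc}$.

## References

[AAC] N. Abatangelo, E. Affili, M. Cozzi, *Optimal boundary regularity for mixed local and nonlocal equations*, arXiv:2507.13711.

[AC] C. A. Antonini, M. Cozzi, *Global gradient regularity and a Hopf lemma for quasilinear operators of mixed local-nonlocal type*, J. Differential Equations 425 (2025), 342–382.

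[AGV] N. Abatangelo, D. Gómez-Castro, J. L. Vázquez, *Singular boundary behaviour and large solutions for fractional elliptic equations*, J. London Math. Soc. 107 (2023).

[AR] R. Arora, V. D. Rădulescu, *Combined effects in mixed local-nonlocal stationary problems*, arXiv:2111.06701; Proc. Roy. Soc. Edinburgh Sect. A, published online 2023.

[BD] K. Bal, S. Das, *Regularity results for a class of mixed local and nonlocal singular problems involving distance function*, arXiv:2411.14217.

[BDVV] S. Biagi, S. Dipierro, E. Valdinoci, E. Vecchi, *Mixed local and nonlocal elliptic operators: regularity and maximum principles*, Comm. Partial Differential Equations 47 (2022), 585–629.

[BMS] A. Biswas, M. Modasiya, A. Sen, *Boundary regularity of mixed local-nonlocal operators and its application*, arXiv:2204.07389.

[BO] L. Boccardo, L. Orsina, *Semilinear elliptic equations with singular nonlinearities*, Calc. Var. Partial Differential Equations 37 (2010), 363–380.

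[CKSV] Z.-Q. Chen, P. Kim, R. Song, Z. Vondraček, *Sharp Green function estimates for $\Delta+\Delta^{\alpha/2}$ in $C^{1,1}$ open sets and their applications*, Illinois J. Math. 54 (2010), 981–1024.

[CRT] M. G. Crandall, P. H. Rabinowitz, L. Tartar, *On a Dirichlet problem with a singular nonlinearity*, Comm. Partial Differential Equations 2 (1977), 193–222.

[DGJ] R. Dhanya, J. Giacomoni, R. Jana, *Interior and boundary regularity of mixed local nonlocal problem with singular data and its applications*, arXiv:2411.18505.

[DZ] M. C. Delfour, J.-P. Zolésio, *Shapes and Geometries*, 2nd ed., SIAM, 2011.

[G] A. Gouasmia, *Uniqueness results for mixed local and nonlocal equations with singular nonlinearities and source terms*, arXiv:2411.01026.

[GL] C. Gui, F.-H. Lin, *Regularity of an elliptic problem with a singular nonlinearity*, Proc. Roy. Soc. Edinburgh Sect. A 123 (1993).

[GU] P. Garain, A. Ukhlov, *Mixed local and nonlocal Sobolev inequalities with extremal and associated quasilinear singular elliptic problems*, arXiv:2106.04458.

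[LM] A. C. Lazer, P. J. McKenna, *On a singular nonlinear elliptic boundary-value problem*, Proc. Amer. Math. Soc. 111 (1991), 721–730.

[RS] X. Ros-Oton, J. Serra, *The Dirichlet problem for the fractional Laplacian: regularity up to the boundary*, J. Math. Pures Appl. 101 (2014), 275–302.
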